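\documentclass[11pt, draftcls, onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\def\E{\operatorname{E}}
\def\var{\operatorname{Var}}
\def\cov{\operatorname{Cov}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\link}{\mathsf{link}}
\newcommand{\coupon}{\mathsf{coupon}}

\begin{document}
\title{Every Convex Corner Is a Capacity Region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we determine which sets are capacity regions. The capacity region of a discrete memoryless network is always a convex corner, i.e., it is compact, convex, and closed under lowering rates. We prove that there is no other constraint: every convex corner in $\mathbb{R}_+^K$ is exactly the capacity region of a finite-alphabet memoryless network. Three nodes besides the sources and destinations suffice, and the alphabets depend only on $K$ and on a bound for the rates. Networks with rational transition probabilities give exactly the convex corners that an algorithm can exhaust from the inside.

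We also show that every lower semicontinuous family of convex corners with small relative variation occurs along a line segment of channels. In particular, the capacity of a five-node memoryless network can be discontinuous at almost every point of such a segment. The main step is a converse for a network in which two relays hold secret shares of the state of a probabilistic automaton. It shows that no code gains anything by tampering with the shares.
\end{abstract}

\section{Introduction}

A basic aim of network information theory is to find the laws that capacity regions obey. For the multiple access channel the law is a single-letter formula, and much work has sought a comparable theory for the general discrete memoryless network (DMN). Lee and Chung~\cite{LC} brought most known random coding bounds under one achievability theorem. About the capacity regions themselves, only elementary facts are known in full generality. They are compact, convex, and closed under lowering rates, and they are approached from the inside by multi-letter expressions~\cite{Kramer}.

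Several results rule out particular further laws. Capacity regions of wired networks need not be polyhedral~\cite{ChanGrant}, and solvability of such networks is undecidable~\cite{Li}. For channels with memory, capacity is uncomputable~\cite{EPG} and can be discontinuous~\cite{BSP}. The work closest to ours is that of Wydaeghe~\cite{Wyd}, who showed that the capacities of rational Gaussian relay networks are exactly the nonnegative lower semicomputable numbers. As reported there, the same range was obtained by Gray and Etz for sum capacities of two-sender multicast channels and by Douglas and Mghirbi for finite-state channels. These range theorems prescribe one number for each network, and do not prescribe the shape of a region or its dependence on the channel. In~\cite{Cones}, effectively closed convex sets are represented by linear images of sections of entropy cones. This differs from prescribing a whole capacity region, where no auxiliary rates can be held fixed.

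In this paper, we show that the elementary facts are the only constraints on the shape of a capacity region. Call a nonempty compact convex set $\cR\subseteq\mathbb{R}_+^K$ a \emph{convex corner} if $0\le R'\le R\in\cR$ implies $R'\in\cR$. Our results are as follows.
\begin{itemize}
\item Arbitrary networks: A set is the capacity region of a finite-alphabet DMN if and only if it is a convex corner. One fixed choice of alphabets realizes all convex corners in a given cube.
\item Rational networks: A convex corner is the capacity region of a DMN with rational transition probabilities if and only if it is the closure of a computably enumerable set of rational points.
\item Dependence on the channel: The capacity region is lower semicontinuous in the channel. Every lower semicontinuous family of convex corners with small relative variation occurs along a line segment of channels.
\end{itemize}
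The first statement may look impossible, since channels on fixed alphabets have finitely many parameters and convex corners form an infinite-dimensional space when $K\geq 2$. For interference channels this objection is valid, as we show in Section~\ref{sec:ic}. For general networks it fails, because capacity can depend on the channel very irregularly. Table~\ref{tab} compares our results with earlier ones.

\begin{table}[h]
\caption{Results on the possible behavior of capacity}\label{tab}
\centering
\begin{tabular}{|l||c|c|l|}\hline
Work & Memoryless & Finite alphabets & Conclusion\\ \hline\hline
\cite{ChanGrant} & \checkmark & \checkmark & Some region is not polyhedral\\ \hline
\cite{Li} & \checkmark & \checkmark & Solvability is undecidable\\ \hline
\cite{EPG}, \cite{BSP} & & \checkmark & Capacity is uncomputable, discontinuous\\ \hline
\cite{Wyd} & \checkmark & & Every lower semicomputable capacity occurs\\ \hline
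This paper & \checkmark & \checkmark & Every convex corner occurs\\ \hline
\end{tabular}
\end{table}

Our construction makes the rates depend on the final state of a probabilistic automaton. This idea was used in~\cite{EPG}, where the channel stores the state. A memoryless channel has to leave the state with the nodes. The nodes follow a common code, so they may replace the state by a more favorable one. Since the run of the automaton can be arbitrarily long, a fixed cost for each such replacement would not deter them.

We overcome this with three ingredients. The first is a secret sharing of the state between two relays that cannot signal to each other, in the spirit of split-state non-malleable codes~\cite{DPW}. Its analysis uses the monotonicity of maximal correlation under adaptive local operations~\cite{Wit,BG} and an argument of Friedgut--Kalai--Naor type~\cite{FKN}. Related spectral rigidity arguments appear in secure non-interactive simulation~\cite{KMN}. The second is a chain of locks, which makes a whole batch of transmissions depend on one hidden bit that travels with the state. The third is an automaton that verifies computations by the method of Freivalds~\cite{Frei} and Condon and Lipton~\cite{CL}. It reads an oracle from the bias of a coin, as in~\cite{SY,DY}. The main new step is a converse that combines the first two ingredients with no error term, however long the run.

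Section~\ref{sec:frame} sets up the model and proves the necessary conditions. Section~\ref{sec:main} states the main theorems, derives them from two propositions, and gives examples. Section~\ref{sec:sim} builds the network and proves its converse. Section~\ref{sec:ic} treats interference channels, and Section~\ref{sec:con} concludes. The secret sharing code and the automaton are constructed in the appendix.

\subsection{Notation}
We write $[1:n]=\{1,\ldots,n\}$, $A_i^j=(A_i,\ldots,A_j)$, and $A^j=A_1^j$. Inequalities between vectors are coordinatewise, and $\beta\circ v$ is the coordinatewise product. The indicator of a set or event $S$ is $\mathbf 1_S$, and $\mathbf 1$ is the all-one vector. For bounded $\mathcal S\subseteq\mathbb{R}_+^K$, $\hull(\mathcal S)$ is the smallest convex corner containing $\mathcal S$. Logarithms are to base two, and c.e.\ means computably enumerable.

\section{Framework}\label{sec:frame}

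An $N$-node DMN is a conditional pmf $W(y_1,\ldots,y_N|x_1,\ldots,x_N)$ on finite alphabets, used independently at each time~\cite{EK}. There are $K$ independent uniform messages $M_1,\ldots,M_K$, each with a source node and a different destination node. The input of a node at time $t$ is a function of its own messages and its outputs before time $t$. The capacity region $\cC(W)$ is the closure of the set of rate vectors achievable with vanishing average probability of error. Shared or private randomness does not enlarge it, since the randomness can be fixed to a best value. We call $W$ \emph{rational} if all its entries are rational.

A convex corner is \emph{enumerable} if it is the closure of a c.e.\ set of rational points. A family $(\cR_s)$ of convex corners is \emph{lower semicontinuous} if $\{s:\cR_s\cap O\ne\emptyset\}$ is open for every open set $O$.

\begin{proposition}\label{prop:nec}
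The region $\cC(W)$ is a convex corner and is lower semicontinuous in $W$. If $W$ is rational, then $\cC(W)$ is enumerable.
\end{proposition}
\begin{IEEEproof}
Take any block length $n$, finite message sets, and node functions. Let $V_i$ consist of the outputs and own messages of the destination of $M_i$. Then $\cC(W)$ is the closure of the union of the boxes
\begin{align}
0\le R_i\le \tfrac1n I(M_i;V_i),\qquad i\in[1:K]. \label{eq:ml}
\end{align}
One inclusion is Fano's inequality. For the other, repeat the $n$-block strategy independently and use independent random outer codes over the message sets. The region is bounded because the output alphabets are finite, and convex by time sharing. Each bound in \eqref{eq:ml} is continuous in $W$, which gives lower semicontinuity. For rational $W$ these bounds are computable. We can therefore enumerate the rational vectors whose nonzero coordinates lie strictly below the bounds of some box.
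\end{IEEEproof}

We also need probabilistic automata. A \emph{frame} consists of a finite state set $\mathcal Q$, an initial state $q_0$, a finite alphabet $\Sigma$, and a label $S(q)\subseteq[1:K]$ for each state. An \emph{automaton} $P$ on this frame assigns a stochastic matrix on $\mathcal Q$ to each letter. For a word $\omega\in\Sigma^*$, let $q$ be the random state reached from $q_0$ by reading $\omega$, and put
\begin{align*}
v(P,\omega)=\E\,\mathbf 1_{S(q)}\in[0,1]^K .
\end{align*}

\section{Universality Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Fix $K\ge1$ and $R_{\max}>0$. There are finite alphabets for a DMN with $2K+3$ nodes such that every convex corner $\cR\subseteq[0,R_{\max}]^K$ equals $\cC(W)$ for some $W$ on these alphabets. If $\cR$ is enumerable, then $W$ can be chosen rational.
\end{theorem}

\begin{theorem}\label{thm:fam}
For the same alphabets there is $\kappa>0$ with the following property. Let $(\cR_s)_{s\in[0,1]}$ be a lower semicontinuous family of convex corners in $[0,R_{\max}]^K$ such that $\cR_s\subseteq(1+\kappa)\cR_{s'}$ for all $s,s'$. Then there are $W_0$ and $W_1$ such that
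\begin{align*}
\cC\big((1-s)W_0+sW_1\big)=\cR_s\qquad\text{for all } s\in[0,1].
\end{align*}
\end{theorem}

\begin{remark}
By Proposition~\ref{prop:nec}, both assertions of Theorem~\ref{thm:main} are exact characterizations, and lower semicontinuity is necessary in Theorem~\ref{thm:fam}. The bound $\kappa$ on the relative variation comes from our proof.
\end{remark}

Both theorems follow from the next two propositions. The first, proved in Section~\ref{sec:sim}, turns automata into a memoryless network.

\begin{proposition}\label{prop:sim}
There is an absolute constant $k_0$ such that the following holds for all integers $k\ge k_0$, with $\eta=k^{-26}$. Let $P_1,\ldots,P_J$ be automata on a common frame with $J|\mathcal Q|+5\le2^{\lfloor k/10\rfloor}$. Let $\beta_1,\ldots,\beta_J\in[0,k]^K$, and put
\begin{align*}
\mathcal S=\{\beta_m\circ v(P_m,\omega):m\in[1:J],\ \omega\in\Sigma^*\}.
\end{align*}
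Then there is a DMN $W$ with $2K+3$ nodes such that
\begin{align}
\hull(\mathcal S)\subseteq\cC(W)\subseteq\hull\big(\mathcal S\cup\{(1-\eta)\beta_m:m\in[1:J]\}\big). \label{eq:sim}
\end{align}
Its alphabets depend only on $K,k,J$, and $\Sigma$. For fixed $\beta_1,\ldots,\beta_J$, it is an affine function of $(P_1,\ldots,P_J)$. It is rational if all $P_m$ and $\beta_m$ are rational.
\end{proposition}

The second, proved in Appendix~\ref{app:aut}, supplies the automata.

\begin{proposition}\label{prop:aut}
For every $K$ there is a frame with the following property. Let $\kappa\in(0,1)$ be rational. Let $\mathcal V$ be any set of pairs $(I,v)$, where $I$ is an open interval with rational endpoints and $v\in[0,1]^K$ is rational. Put $\mathcal V(s)=\{v/(1+\kappa):(I,v)\in\mathcal V,\ s\in I\}$. Then there are automata $P^{s}$ on the frame, affine in $s\in[0,1]$, such that
\begin{align*}
\hull(\mathcal V(s))\subseteq\hull\{v(P^{s},\omega):\omega\in\Sigma^*\}\subseteq\hull\big(\mathcal V(s)\cup\{\tfrac12\mathbf 1\}\big).
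\end{align*}
If $\mathcal V$ is c.e., then $P^0$ and $P^1$ can be chosen rational.
\end{proposition}

\begin{IEEEproof}[Proof of Theorems~\ref{thm:main} and \ref{thm:fam}]
Take the frame of Proposition~\ref{prop:aut}. Put $\eta=k^{-26}$, $\kappa=\eta/4$, and $J=(13K/\eta)^K$. Since $J$ is polynomial in $k$, we can fix $k\ge\max(k_0,2R_{\max})$ with $J|\mathcal Q|+5\le2^{\lfloor k/10\rfloor}$. This fixes the alphabets. Let $(\cR_s)$ be as in Theorem~\ref{thm:fam}.

\subsubsection{Choice of the vectors $\beta_m$}
Choose rationals $\bar R_i$ with $\bar R_i\le\max_{R\in\cR_0}R_i\le2\bar R_i$. By convexity, $\bar R/K\in\cR_0$. Consider the grid of vectors whose $i$th coordinate is a nonnegative integer multiple of $\kappa\bar R_i/K$. A grid point in $\bigcap_s(1+\eta)\cR_s$ is at most $3\bar R$, so there are at most $J$ such points. List them, with repetitions, as $\beta_1,\ldots,\beta_J$. Then $\beta_m\in[0,k]^K$ and
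\begin{align}
(1-\eta)\beta_m\in\cR_s\qquad\text{for all } m,s. \label{eq:base}
\end{align}
Given $R\in\cR_s$, round $(1+\kappa)R$ up to the grid. The result is at most $(1+\kappa)R+\kappa\bar R/K$, which lies in $(1+2\kappa)(1+\kappa)\cR_{s'}\subseteq(1+\eta)\cR_{s'}$ for every $s'$. Hence
\begin{align}
\text{every } R\in\cR_s \text{ satisfies } (1+\kappa)R\le\beta_m\text{ for some } m. \label{eq:cover}
\end{align}

\subsubsection{Choice of the automata}
Let $\mathcal V_m$ consist of all pairs $(I,v)$ such that $\beta_m\circ v/(1+\kappa)\in\cR_s$ for every $s\in I\cap[0,1]$. Proposition~\ref{prop:aut} gives automata $P_m^s$. Proposition~\ref{prop:sim} then gives networks $W_s=(1-s)W_0+sW_1$.

\subsubsection{Evaluation of the region}
By \eqref{eq:base}, $\cR_s$ contains $(1-\eta)\beta_m$ and $\beta_m/2$. It contains $\beta_m\circ\mathcal V_m(s)$ by definition. The upper inclusions of the two propositions give $\cC(W_s)\subseteq\cR_s$.

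Conversely, let $R\in\cR_s$ and choose $m$ by \eqref{eq:cover}. There are rational $v\in[0,1]^K$ such that $R'=\beta_m\circ v/(1+\kappa)$ is arbitrarily close to $R$ and $R'\le\gamma R$ for some $\gamma<1$. By lower semicontinuity, $R'\in\cR_{s'}$ for all $s'$ near $s$. Thus $(I,v)\in\mathcal V_m$ for some $I\ni s$, and the lower inclusions give $R'\in\cC(W_s)$. This proves Theorem~\ref{thm:fam}. A constant family gives the first assertion of Theorem~\ref{thm:main}.

Finally, let $\cR$ be the closure of a c.e.\ set $D$ of rational points. In this case let $\mathcal V_m$ consist of the pairs $((-1,2),v)$ with $\beta_m\circ v/(1+\kappa)\in D$. This set is c.e., so the network is rational. Its capacity region lies in $\cR$ as before, and contains $D$ by \eqref{eq:cover}.
\end{IEEEproof}

The following examples illustrate the theorems.

\begin{example}[Prescribed boundaries]
The quarter disc $\{R\in\mathbb{R}_+^2:R_1^2+R_2^2\le1\}$ is the capacity region of a rational seven-node DMN. So is the region under the graph of any computable, nonnegative, nonincreasing concave function on $[0,1]$. The boundary may, for instance, have a corner at every rational abscissa.
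\end{example}

\begin{example}[One message]
The capacities of rational five-node DMNs are exactly the nonnegative lower semicomputable numbers. This is a finite-alphabet counterpart of the theorem of~\cite{Wyd}.
\end{example}

\begin{example}[Discontinuity]\label{ex:disc}
Take $K=1$ and $R_{\max}=2$. For every lower semicontinuous $f:[0,1]\to[0,1]$, some segment of five-node DMNs has capacity $1+\kappa f(s)$. Let $O_1\supseteq O_2\supseteq\cdots$ be dense open subsets of $[0,1]$ whose measures tend to zero, and let $f=\sum_n2^{-n}\mathbf 1_{O_n}$. Then $f=1$ on the dense null set $\bigcap_nO_n$ and $f<1$ elsewhere. Hence capacity is discontinuous at almost every $s$, although all channels with $0<s<1$ have the same support.
\end{example}

\begin{remark}
A rate expression built from entropies, maxima, and minima over finitely many auxiliary variables with bounded alphabets is definable in the real exponential field. That field is o-minimal~\cite{Wilkie}, so the expression has only finitely many discontinuities along a segment. It therefore cannot give the capacity in Example~\ref{ex:disc}. This applies to the bound of~\cite{LC} whenever the numbers of codebooks, index sets, and unfolded blocks and all alphabet sizes are bounded.
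\end{remark}

\section{Running an Automaton in a Memoryless Network}\label{sec:sim}

In this section, we prove Proposition~\ref{prop:sim}. Put $r=\lfloor k/10\rfloor$, and assume $k_0\ge256$.

\subsection{Tokens}
A \emph{content} is a pair $\sigma=(z,u)\in\F\times\F^r$, and $z$ is called its \emph{secret}. A \emph{token code} consists of a finite set $\mathcal B$, a partial decoding map from $\F^k\times\mathcal B$ to contents, and a rational pmf $\nu_\sigma$ on $\F^k\times\mathcal B$ for each content. A pair is \emph{valid} if it can be decoded. We require that $\nu_\sigma$ be supported on pairs that decode to $\sigma$, and that both its marginals be uniform. A sample from $\nu_\sigma$ is a \emph{token}, and its two components are its \emph{shares}.

A \emph{token process} consists of a random element $\Xi$ and tokens $(A_j,B_j)$, $j\in[1:T]$, generated as follows. Let $\mathcal F_j$ be the $\sigma$-field generated by $(\Xi,A^j,B^j)$. Given $\mathcal F_{j-1}$, the token $(A_j,B_j)$ has law $\nu_{\sigma_j}$, where $\sigma_j$ is $\mathcal F_{j-1}$-measurable. Since the marginals are uniform,
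\begin{align}
A_{j+1}^T \text{ is i.i.d.\ uniform and independent of } \mathcal F_j,\text{ and so is } B_{j+1}^T. \label{eq:ns}
\end{align}
In particular, each of $A^T$ and $B^T$ is independent of $\Xi$.

\begin{lemma}\label{lem:token}
For all large $k$ there is a token code for which every token process has the following properties. Here $\tilde A\in\F^k$ is any function of $A^T$, and $\tilde B\in\mathcal B$ is any function of $B^T$.
\begin{enumerate}
\item[(a)] Let the index $j$ be a function of $A^T$. Given any value of $A^T$ with $\tilde A\ne A_j$, the pair $(\tilde A,B_j)$ is invalid with probability at least $1/4$. The same holds with the two sides exchanged.
\item[(b)] For real functions $f(A^T)$ and $g(B^T)$, $|\cov(f,g)|\le k^{-1/2}\sqrt{\var f\,\var g}$.
\item[(c)] Suppose that, with probability at least $1-k^{-12}$, the pair $(\tilde A,\tilde B)$ is valid and has secret $\zeta$. Suppose also that either $\zeta$ is a uniform bit determined by $\Xi$, or $\zeta=0$ and $\tilde A$ is within total variation distance $k^{-12}/2$ of uniform. Then there is a deterministic index $j$ with $P((\tilde A,\tilde B)\ne(A_j,B_j))\le1/32$.
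\end{enumerate}
\end{lemma}

The proof is in Appendices~\ref{app:code} and \ref{app:copy}. None of the bounds depends on $T$.

\subsection{The network}
There are $K$ sources, $K$ destinations, two relays $\mathsf A$ and $\mathsf B$, and a controller. The sources and the controller receive nothing, and the destinations send nothing. At time $t$, source $i$ sends $X_{i,t}\in\F^k$. The controller sends a mode $m_t\in[1:J]$ and a letter $\alpha_t\in\Sigma$.

We use $J|\mathcal Q|+5$ values of $u$ to represent contents of four kinds:
\begin{align*}
\coupon(0;\xi),\qquad\link(z;\xi),\qquad\key(z;m,q),\qquad\mathsf{void}.
\end{align*}
The entry before the semicolon is the secret, and the bit $\xi$ is called the \emph{lock}.

The input of $\mathsf A$ consists of six elements of $\F^k$, and that of $\mathsf B$ of six elements of $\mathcal B$. Corresponding entries form six \emph{ports}. A port \emph{holds} $\sigma$ if its pair is valid and decodes to $\sigma$. The channel \emph{issues} $\sigma$ by drawing a fresh token from $\nu_\sigma$ and giving the first share to $\mathsf A$ and the second to $\mathsf B$. The relays receive nothing else. At every time $t$, the following four gates act in parallel.
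\begin{itemize}
\item Mint (one port): Let $z$ be the secret held by the port, or $0$ if its pair is invalid. Draw a fair bit $\xi_t$. Issue $\coupon(0;\xi_t)$, $\link(z;\xi_t)$, and $\key(\xi_t;m_t,q_0)$. The first share of the coupon is the \emph{pad} $U_t$.
\item Step (one port): If the port holds $\key(z;m,q)$, issue $\key(z;m,q')$, where $q'$ is drawn by one step of $P_m$ from $q$ on the letter $\alpha_t$. Otherwise issue $\mathsf{void}$.
\item Transfer (two ports): If the ports hold $\link(z;\xi)$ and $\key(\xi;m,q)$ with the same $\xi$, issue $\key(z;m,q)$. Otherwise issue $\mathsf{void}$.
\item Redeem (two ports): The gate \emph{opens} if the ports hold $\coupon(0;\xi)$ and $\key(\xi;m_t,q)$ with the same $\xi$. It \emph{serves} user $i$ if it opens and $i\in S(q)$. In that case $Z_{i,t}$ is the input of $\mathsf A$ at the coupon port. Otherwise $Z_{i,t}$ is a fresh uniform element of $\F^k$.
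\end{itemize}
Destination $i$ receives $Y_{i,t}=(X_{i,t}+U_t,\hat Z_{i,t})$. Here $\hat Z_{i,t}$ equals $Z_{i,t}$ with probability $\beta_{m_t,i}/k$ and is an erasure symbol otherwise, independently of everything else.

This defines a memoryless channel. The assertions of Proposition~\ref{prop:sim} about alphabets, affine dependence, and rationality follow from the description.

\subsection{Achievability}
Fix $m$, $\omega$, and $L\ge|\omega|$. Divide time into blocks of length $L$. The controller always sends $m$, and spells $\omega$ at the start of each block. A batch of $L$ symbols from each source is handled in three consecutive blocks.

In the first block the symbols are sent, and the relays feed each newly minted key to the next use of the mint. Number these uses from $1$ to $L$. The relays now have $\coupon(0;\xi_l)$ for all $l$, $\link(\xi_{l-1};\xi_l)$ for $l\ge2$, and $\key(\xi_L;m,q_0)$. In the second block they pass this key through the step gate $|\omega|$ times and obtain $\key(\xi_L;m,q)$. In the third block they proceed through $l=L,\ldots,1$. They present the key with secret $\xi_l$ and coupon $l$ to the redeem gate. At the same time, if $l\ge2$, they present that key and link $l$ to the transfer gate, which returns $\key(\xi_{l-1};m,q)$.

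The three stages use different gates, so a new batch can start in every block. For user $i$, the batches are independent uses of one point-to-point channel. If $i\in S(q)$, each pad of the batch is delivered with probability $\beta_{m,i}/k$. Revealing whether $i\in S(q)$ adds at most one bit of information. Uniform inputs therefore give at least $L\beta_{m,i}v_i(P_m,\omega)-1$ bits per batch. Point-to-point coding over the batches, with $L\to\infty$, gives the first inclusion in \eqref{eq:sim}.

\subsection{Analysis of one redemption}
Fix an arbitrary code of length $n$. The controller's inputs are then deterministic. Realize each use of the step gate with its own uniform random variable, and let $\Xi$ consist of these variables and all mint bits. The tokens, in order of issue, form a token process. Each input of a relay is a function of that relay's earlier shares.

\begin{lemma}\label{lem:red}
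Fix a time $t$ and a pmf $\mu$ on $[1:K]$. Let $\Gamma$ be the $\mu$-measure of the set of users served at time $t$. Suppose that $\E\Gamma\ge1-\eta$, and that the input of $\mathsf A$ at the coupon port at time $t$ is within total variation distance $k^{-12}/2$ of uniform. Then $\E\Gamma\le\mu\cdot v(P_{m_t},\omega)$ for some word $\omega$.
\end{lemma}

\begin{IEEEproof}
Let $\mathcal O$ be the event that the gate opens at time $t$, so that $P(\mathcal O)\ge1-\eta$. We trace the key back to its origin by building a deterministic list of ports, each at a specified time. Port $l$ of the list has a required kind, a target bit $\zeta_l$, and the index $j_l$ of an earlier token.

Let $\mathcal E_l^A$ be the event that the input of $\mathsf A$ at some port $l'\le l$ differs from $A_{j_{l'}}$, and define $\mathcal E_l^B$ likewise. Put
\begin{align*}
\mathcal D_l=(\mathcal E_l^A\cup\mathcal E_l^B)^c,\qquad\delta_l=\max\{P(\mathcal E_l^A),P(\mathcal E_l^B)\},
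\end{align*}
so that $\mathcal D_0$ is certain and $\delta_0=0$. We maintain two invariants:
\begin{enumerate}
\item[(I)] On $\mathcal O\cap\mathcal D_{l-1}$, port $l$ holds a content of the required kind with secret $\zeta_l$.
\item[(II)] $\delta_l\le8\eta$.
\end{enumerate}

\subsubsection{Cost of a deviation}
We claim that if (I) holds for the first $l$ ports and $\delta_l\le1/16$, then
\begin{align}
P(\mathcal O^c\cap\mathcal D_l^c)\ge\delta_l/8. \label{eq:cost}
\end{align}
Assume $\delta_l=P(\mathcal E_l^A)$; the other case is symmetric. On $\mathcal E_l^A$, let $l'$ be the first port of the list at which $\mathsf A$ deviates. It is a function of $A^T$. By Lemma~\ref{lem:token}(a), with probability at least $\delta_l/4$, the event $\mathcal E_l^A$ occurs and the input of $\mathsf A$ at port $l'$ forms an invalid pair with $B_{j_{l'}}$. If also $\mathcal E_l^B$ fails, then this is the actual pair at port $l'$ and $\mathcal D_{l'-1}$ holds. Hence $\mathcal O$ fails by (I). By Lemma~\ref{lem:token}(b),
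\begin{align*}
P(\mathcal E_l^A\cap\mathcal E_l^B)\le\delta_l^2+k^{-1/2}\delta_l\le\delta_l/8,
\end{align*}
which proves \eqref{eq:cost}.

\subsubsection{Construction of the list}
Port $1$ is the coupon port at time $t$, with kind $\coupon$ and $\zeta_1=0$. Every later target will be a fixed mint bit, and hence a uniform bit determined by $\Xi$.

Suppose that port $l$ satisfies (I), and that both invariants hold for the earlier ports. Then $P(\mathcal O\cap\mathcal D_{l-1})\ge1-17\eta\ge1-k^{-12}$. Apply Lemma~\ref{lem:token}(c) to port $l$ and the tokens issued before it, and let $j_l$ be the resulting index. We get $\delta_l\le8\eta+1/32\le1/16$. Now \eqref{eq:cost} and $P(\mathcal O^c)\le\eta$ improve this to (II). Thus the errors do not accumulate along the list.

The event $\mathcal O\cap\mathcal D_l$ has positive probability, and on it token $j_l$ has the required kind and secret $\zeta_l$. This leaves the following cases.
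\begin{itemize}
\item The kind is $\coupon$ or $\link$. Then $j_l$ is the corresponding output of the mint at a fixed time $t'$, and its lock is $\xi_{t'}$. Let port $l+1$ be the key port of the same gate use as port $l$, with kind $\key$ and target $\xi_{t'}$.
\item The kind is $\key$ and $j_l$ is the output of a use of the step gate. Let port $l+1$ be the port of that use, with kind $\key$ and target $\zeta_l$.
\item The kind is $\key$ and $j_l$ is the output of a use of the transfer gate. Let port $l+1$ be the link port of that use, with kind $\link$ and target $\zeta_l$.
\item The kind is $\key$ and $j_l$ is the key output of a use of the mint. Then the list ends.
\end{itemize}
In the first three cases, (I) holds for port $l+1$. Indeed, on $\mathcal O\cap\mathcal D_l$ the gate containing that port opens or issues a key, and it can do so only if the port holds a content as specified. The times of successive key ports strictly decrease, so the list ends. Let $\mathcal D$, $\mathcal E^A$, $\mathcal E^B$, and $\delta$ refer to the complete list.

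\subsubsection{Comparison with the automaton}
The uses of the step gate in the list occur at distinct fixed times. Their letters, in order of time, form a fixed word $\omega$. Run $P_{m_t}$ on $\omega$ from $q_0$ with the random variables of these uses. Let $q^*$ be the final state and put $\Gamma^*=\mu(S(q^*))$. Then $\Gamma^*$ is determined by $\Xi$, and $\E\Gamma^*=\mu\cdot v(P_{m_t},\omega)$.

The step and transfer gates preserve the mode of a key, and the transfer gate preserves its state. Hence $\Gamma=\Gamma^*$ on $\mathcal O\cap\mathcal D$, and $\Gamma\le\Gamma^*$ on $\mathcal D$. In particular, $\E\Gamma^*\ge\E\Gamma-2\delta\ge1-17\eta$. By \eqref{eq:ns}, $\Gamma^*$ is independent of $\mathcal E^A$, and it is also independent of $\mathcal E^B$. Using \eqref{eq:cost}, we obtain
\begin{align*}
\E\Gamma-\E\Gamma^*&\le\E[(\mathbf 1_{\mathcal O}-\Gamma^*)\mathbf 1_{\mathcal D^c}]\\
&\le\E[(1-\Gamma^*)(\mathbf 1_{\mathcal E^A}+\mathbf 1_{\mathcal E^B})]-P(\mathcal O^c\cap\mathcal D^c)\\
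&\le34\eta\delta-\delta/8\le0.
\end{align*}
\end{IEEEproof}

\subsection{Converse}
Let $\pi_{i,t}$ be the probability that user $i$ is served at time $t$, and let $d_{i,t}=k-H(Z_{i,t})\ge0$. The pads are i.i.d.\ uniform and independent of the messages, so $X_i^n+U^n$ is independent of $M_i$. Hence
\begin{align}
I(M_i;Y_i^n)&=I(M_i;\hat Z_i^n|X_i^n+U^n)\nonumber\\
&\le\sum_t\big[H(\hat Z_{i,t})-H(\hat Z_{i,t}|\hat Z_i^{t-1},M_i,A^T,B^T)\big]\nonumber\\
&=\sum_t\beta_{m_t,i}\,(\pi_{i,t}-d_{i,t}/k). \label{eq:info}
\end{align}
In the last step, the entropy of the erasure indicator cancels. Given the conditioning, $Z_{i,t}$ is deterministic if $i$ is served and uniform otherwise.

Fix $\lambda\in\mathbb{R}_+^K$ and a time $t$, and write $m=m_t$. Suppose that
\begin{align*}
\Lambda_t\triangleq\sum_i\lambda_i\beta_{m,i}(\pi_{i,t}-d_{i,t}/k)>(1-\eta)\,\lambda\cdot\beta_m .
\end{align*}
Then $\lambda\cdot\beta_m>0$, and we put $\mu_i=\lambda_i\beta_{m,i}/(\lambda\cdot\beta_m)$. We have $\E\Gamma>1-\eta$, and some $i$ satisfies both $\pi_{i,t}>1-\eta$ and $d_{i,t}<k\eta$. For this $i$, the input of $\mathsf A$ at the coupon port equals $Z_{i,t}$ except with probability at most $\eta$. By Pinsker's inequality, its distance from uniform is at most $\eta+\sqrt{k\eta}\le k^{-12}/2$. Lemma~\ref{lem:red} now gives a word $\omega$ with
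\begin{align*}
\Lambda_t\le(\lambda\cdot\beta_m)\E\Gamma\le\lambda\cdot\big(\beta_m\circ v(P_m,\omega)\big).
\end{align*}

So in all cases $\Lambda_t$ is at most the maximum of $\lambda\cdot R'$ over $R'$ in the right-hand side of \eqref{eq:sim}. By \eqref{eq:info} and Fano's inequality, the same bound holds for $\lambda\cdot R$ whenever $R$ is achievable. A convex corner is determined by these maxima over $\lambda\ge0$. This proves Proposition~\ref{prop:sim}.

\section{Interference Channels}\label{sec:ic}

The relays in Theorem~\ref{thm:main} cannot simply be dropped. Let $\mathcal K$ be the compact space of convex corners in $[0,1]^2$ with the Hausdorff metric.

\begin{proposition}
The members of $\mathcal K$ that are capacity regions of finite-alphabet two-user interference channels form a meagre set.
\end{proposition}
\begin{IEEEproof}
Fix the alphabets, and let corresponding rows of $W$ and $W'$ be within total variation distance $\delta\le1/2$. In \eqref{eq:ml}, replace $W$ by $W'$ one use at a time, as in~\cite{LS}. No input depends on an output, so the replacement at time $t$ preserves the joint law of the messages and all other outputs. By coupling and Fano's inequality, it changes $I(M_i;Y_i^n)$ by at most $2(\delta\log|\mathcal Y_i|+H_2(\delta))$, where $H_2$ is the binary entropy. Thus $\cC$ is H\"older continuous, and its image is compact and of finite Hausdorff dimension.

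Every ball in $\mathcal K$ contains polygons with arbitrarily many vertices in the interior of the square. Small independent radial movements of these vertices give bi-Lipschitz copies of cubes of arbitrarily large dimension. Hence the image is nowhere dense in $\mathcal K$. There are only countably many alphabet sizes.
\end{IEEEproof}

\section{Conclusion}\label{sec:con}

We proved that the capacity regions of finite-alphabet memoryless networks are exactly the convex corners, and that rational networks give exactly the enumerable ones. Any further statement about the shape of capacity regions must therefore use a restriction on the network. The optimal codes in our construction are simple: the relays only store and forward, and the sources use point-to-point codes.

The alphabets are very large, and the relays hear the channel that they drive. We have not determined which regions occur for acyclic networks, or whether the bound on the relative variation in Theorem~\ref{thm:fam} can be removed.

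\appendix

\subsection{The token code and parts (a) and (b) of Lemma~\ref{lem:token}}\label{app:code}

\subsubsection{A rigid family of triples}
Let $\mathcal H$ be the family of three-element subsets of $[1:k]$ with sum at most $k+3$. For large $k$ we have $4k\le|\mathcal H|\le k^3$, and the following two properties hold.

First, the vectors $\mathbf 1_H$, $H\in\mathcal H$, span $\F^k$. Let $x$ be orthogonal to all of them. The triples $\{1,2,l\}$ give $x_l=x_1+x_2$ for $l\ge3$. Then $\{1,3,4\}$ and $\{2,3,4\}$ give $x_1=x_2=0$.

Second, only the identity permutation preserves $\mathcal H$, because the number of triples containing $h$ strictly decreases with $h$. Indeed, for $h<k$, replacing $h+1$ by $h$ injects the triples containing $h+1$ but not $h$ into those containing $h$ but not $h+1$. The injection misses a triple if some pair disjoint from $\{h,h+1\}$ has sum $l=k+3-h$. If $l\ge9$, one of the disjoint pairs $\{2,l-2\}$, $\{3,l-3\}$, $\{4,l-4\}$ works. If $4\le l\le8$, then $\{1,l-1\}$ works.

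\subsubsection{Definition of the code}
Let $\mathcal I=[1:k]\times\mathcal H$. For $c=(h,H)\in\mathcal I$, let $L_c$ be an $(r+2)\times k$ binary matrix whose first row is the unit vector $e_h$ and whose second row is $\mathbf 1_H$. Its other $r$ rows are called \emph{masks}. For each $c$ and each $w\in\F^{r+2}$, choose a \emph{tag vector} $\ell_{c,w}\in\F^k$.

Put $\mathcal B=\mathcal I\times\F^{r+2}\times\F$. To sample $\nu_{(z,u)}$, draw $a\in\F^k$ and $c\in\mathcal I$ independently and uniformly, and set
\begin{align*}
b=(c,w,\tau),\qquad w=L_ca+(z,0,u),\qquad\tau=\ell_{c,w}\cdot a .
\end{align*}
A pair $(a,(c,w,\tau))$ with $c=(h,H)$ is valid if
\begin{align}
w_2=\mathbf 1_H\cdot a\quad\text{and}\quad\tau=\ell_{c,w}\cdot a. \label{eq:valid}
\end{align}
Its content is read from $w+L_ca$. In particular, its secret is $w_1+a_h$.

We choose the masks and tag vectors to satisfy two conditions.
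\begin{enumerate}
\item[(G1)] Every nonempty sum formed from the masks of at most two indices $c$ and at most two tag vectors, without repetition, has Hamming weight greater than $8$.
\item[(G2)] For every content $(z,u)$, every $a$, and every $x\ne0$, at least a quarter of the indices $c$ satisfy $\ell_{c,w}\cdot x=1$, where $w=L_ca+(z,0,u)$.
\end{enumerate}
Independent uniform choices work for large $k$. In (G1) there are at most $k^{O(1)}2^{4r}$ sums, and each fails with probability at most $(k+1)^82^{-k}$. In (G2) there are at most $2^{2k+r+1}$ cases. Given the masks, each fails with probability at most $e^{-|\mathcal I|/8}\le e^{-k^2/2}$, by Hoeffding's inequality.

Let $V_{c,w}$ be the span of $\ell_{c,w}$ and the rows of $L_c$. By (G1), these vectors are linearly independent. So $b$ is uniform on $\mathcal B$, and given $b$, the share $a$ is uniform on a coset of $V_{c,w}^\perp$. Condition (G1) also gives
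\begin{align}
&\mathbf 1_H\text{ is the only vector of weight three in }V_{c,w}, \label{eq:three}\\
&\ell_{c',w'}\notin V_{c,w}\text{ unless }(c',w')=(c,w). \label{eq:tag}
\end{align}

\subsubsection{Proof of (a)}
Fix the value of $A^T$, and hence $j$, and condition also on $\mathcal F_{j-1}$. By \eqref{eq:ns}, $B_j$ has law $\nu_{\sigma_j}(\cdot|A_j)$. Apply (G2) with $x=\tilde A+A_j$.

For the other side, condition in the same way on $B^T$ and $\mathcal F_{j-1}$. If $\tilde B$ differs from $B_j$ only in $\tau$, then $(A_j,\tilde B)$ is invalid. Otherwise, by \eqref{eq:tag}, the second equation in \eqref{eq:valid} fails with probability $1/2$.

\subsubsection{Proof of (b)}
Put $\rho=k^{-1/2}$, and let $h(b)$ be the first component of the index $c$ in $b$. Define the orthonormal families
\begin{align*}
\chi_h(a)=(-1)^{a_h},\qquad\psi_h(b)=\sqrt k\,(-1)^{w_1}\mathbf 1_{\{h(b)=h\}},\qquad h\in[1:k].
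\end{align*}
For mean-zero functions, write $f(a)=\sum_h\hat f_h\chi_h+f^\perp$ and $g(b)=\sum_h\hat g_h\psi_h+g^\perp$ for the orthogonal decompositions. We claim that, under $\nu_{(z,u)}$,
\begin{align}
\Big|\E[fg]-\rho(-1)^z\sum_h\hat f_h\hat g_h\Big|\le\frac\rho2\,\|f^\perp\|\,\|g^\perp\|, \label{eq:spec}
\end{align}
where $\|\cdot\|$ is the $L^2$ norm.

By (G1), $e_h\in V_{c,w}$ only if $h=h(b)$. Hence $\E[\chi_h|b]=\rho(-1)^z\psi_h$. Directly from the definition, $\E[\psi_h|a]=\rho(-1)^z\chi_h$. So the expression inside the absolute value in \eqref{eq:spec} equals $\E[f^\perp g^\perp]$, and it suffices to show $\|\E[f^\perp|b]\|\le(\rho/2)\|f^\perp\|$.

For fixed $c$, conditioning on $b$ projects orthogonally onto a space of functions of $a$ with Fourier support in $V_c=\bigcup_wV_{c,w}$. Therefore
\begin{align*}
\|\E[f^\perp|b]\|^2\le\|f^\perp\|^2\max_xP(x\in V_c),
\end{align*}
where $c$ is uniform and $x$ ranges over vectors of weight at least two. By (G1), a vector of weight greater than four lies in at most one $V_c$. A vector of weight two, three, or four lies in $V_{(h,H)}$ only if it equals $\mathbf 1_H$ or $\mathbf 1_H+e_h$. For each $h$, this holds for at most one $H$. The maximum is thus at most $1/|\mathcal H|\le\rho^2/4$, which proves \eqref{eq:spec}.

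In particular, $|\E[fg]|\le\rho\|f\|\|g\|$ for one token. Now take $f(A^T)$ and $g(B^T)$. By \eqref{eq:ns}, $\E[f|\mathcal F_j]=\E[f|A^j]$ and $\E[g|\mathcal F_j]=\E[g|B^j]$. Given $\mathcal F_{j-1}$, the martingale differences $f_j$ and $g_j$ are therefore mean-zero functions of $A_j$ and $B_j$, respectively. Since $\cov(f,g)=\sum_j\E[f_jg_j]$, part (b) follows from the one-token bound and the Cauchy--Schwarz inequality.

\subsubsection{Absence of symmetries}
We record one more property for use below. Let $\pi$ be a permutation of coordinates and $x\in\F^k$, with $(\pi,x)\ne(\mathrm{id},0)$. Then for every content $\sigma$ and every function $b'=b'(b)$,
\begin{align}
\nu_\sigma\big\{(a,b):(\pi a+x,\,b')\text{ is invalid}\big\}\ge\frac1{2|\mathcal I|}. \label{eq:rigid}
\end{align}
Given $b$, validity is a system of affine equations in $a$, so its conditional probability is $1$ or at most $1/2$. If \eqref{eq:rigid} fails, then for every $c=(h,H)$ there is $b=(c,w,\tau)$ for which it is $1$. Write $b'=((h',H'),w',\tau')$. The linear form $a\mapsto\mathbf 1_{H'}\cdot\pi a$ then belongs to $V_{c,w}$, and it equals $\mathbf 1_H$ by \eqref{eq:three}. As $H$ is arbitrary, $\pi$ preserves $\mathcal H$, so $\pi=\mathrm{id}$. Next, \eqref{eq:tag} forces $(h',H')=c$ and $w'=w$. The first equation in \eqref{eq:valid} now gives $\mathbf 1_H\cdot x=0$ for every $H$. Hence $x=0$, a contradiction.

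\subsection{Proof of part (c) of Lemma~\ref{lem:token}}\label{app:copy}

Put $\epsilon=k^{-12}$ and $\gamma=\sqrt{k\epsilon}=k^{-11/2}$. All constants implied by $O(\cdot)$ are absolute. Define random unit vectors $F,G\in\mathbb{R}^k$ by
\begin{align*}
F_l=\rho\chi_l(\tilde A),\qquad G_l=\rho\psi_l(\tilde B),\qquad l\in[1:k].
\end{align*}
We always have $F\cdot G=\pm\rho$, and $F\cdot G=\rho(-1)^z$ when $(\tilde A,\tilde B)$ is valid with secret $z$. Hence $\E[(-1)^\zeta F\cdot G]\ge\rho(1-2\epsilon)$. Under either hypothesis on $\zeta$,
\begin{align*}
|\E(-1)^\zeta|\;|\E F\cdot\E G|\le\rho\epsilon .
\end{align*}
In the first case the first factor vanishes. In the second, $|\E F_l|\le\rho\epsilon$ and $\sum_l|\E G_l|\le1$.

\subsubsection{Near equality in the correlation bound}
Split each martingale difference as in \eqref{eq:spec}. This gives orthogonal decompositions
\begin{align*}
F=\E F+\sum_{j,h}\Phi_{jh}\chi_h(A_j)+F^\perp,\qquad G=\E G+\sum_{j,h}\Psi_{jh}\psi_h(B_j)+G^\perp,
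\end{align*}
where $\Phi_{jh}\in\mathbb{R}^k$ is a function of $A^{j-1}$ and $\Psi_{jh}\in\mathbb{R}^k$ is a function of $B^{j-1}$. Let $z_j$ be the secret of $\sigma_j$, and put
\begin{align*}
\Delta_1&=|\E F|^2+\|F^\perp\|^2+|\E G|^2+\|G^\perp\|^2,\\
\Delta_2&=\sum_{j,h}\E\big|\Phi_{jh}-(-1)^{\zeta+z_j}\Psi_{jh}\big|^2 .
\end{align*}
The bit $\zeta$ is $\mathcal F_0$-measurable. Applying \eqref{eq:spec} given $\mathcal F_{j-1}$, summing over $j$ and the coordinates, and using Cauchy--Schwarz, we get
\begin{align*}
1-3\epsilon\le\sum_{j,h}\E\big[(-1)^{\zeta+z_j}\Phi_{jh}\cdot\Psi_{jh}\big]+\tfrac12\|F^\perp\|\|G^\perp\|\le1-\frac{\Delta_1+\Delta_2}2+\frac{\Delta_1}4 .
\end{align*}
Thus $\Delta_1\le12\epsilon$ and $\Delta_2\le6\epsilon$.

\subsubsection{The coefficients are nearly constant up to sign}
Let $f=|\Phi_{jhl}|$ and $g=|\Psi_{jhl}|$ be the absolute values of the $l$th coordinates, and put $x_{jhl}=\E f$. By part (b) and $\rho\le1/2$,
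\begin{align*}
\E(f-x_{jhl})^2+\E(g-x_{jhl})^2=\var f+\var g+(\E f-\E g)^2\le2\E(f-g)^2 .
\end{align*}
The right-hand sides sum to at most $2\Delta_2$. Let $s_{jhl}$ and $s'_{jhl}$ be the signs of $\Phi_{jhl}$ and $\Psi_{jhl}$, with sign $+1$ at zero. By orthogonality, for every $l$,
\begin{align}
\Big\|F_l-\sum_{j,h}x_{jhl}s_{jhl}\chi_h(A_j)\Big\|^2+\Big\|G_l-\sum_{j,h}x_{jhl}s'_{jhl}\psi_h(B_j)\Big\|^2\le24\epsilon. \label{eq:lin}
\end{align}

\subsubsection{One coefficient dominates}
Fix $l$. The signs $s_{jhl}\chi_h(A_j)$ are i.i.d.\ uniform over the pairs $(j,h)$, because $s_{jhl}$ depends only on $A^{j-1}$. Let $X$ be their sum with the coefficients $y_{jh}=\sqrt k\,x_{jhl}$. By \eqref{eq:lin}, $\|X-\chi_l(\tilde A)\|=O(\gamma)$, and so $\sum y_{jh}^2=1+O(\gamma)$. By Cauchy--Schwarz and Khintchine's inequality,
\begin{align*}
2\Big(\sum y_{jh}^2\Big)^2-2\sum y_{jh}^4=\var(X^2)\le\E(X^2-1)^2\le\|X-\chi_l(\tilde A)\|\,\big\|(|X|+1)^3\big\|=O(\gamma).
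\end{align*}
Hence one coefficient, say at $(j_l,h_l)$, equals $1+O(\gamma)$, and the squares of the others sum to $O(\gamma)$. Return to \eqref{eq:lin}, and recall that $\chi_h$ and $\rho\psi_h$ take values in $\{0,\pm1\}$. Except with probability $O(\gamma)$, we have
\begin{align}
\chi_l(\tilde A)=s_{j_lh_ll}\,\chi_{h_l}(A_{j_l}),\qquad\mathbf 1_{\{h(\tilde B)=l\}}=\mathbf 1_{\{h(B_{j_l})=h_l\}}. \label{eq:dict}
\end{align}

\subsubsection{Identification of the token}
For $l\ne l'$, the events $h(\tilde B)=l$ and $h(\tilde B)=l'$ are disjoint. By \eqref{eq:dict},
\begin{align*}
P\big(h(B_{j_l})=h_l,\ h(B_{j_{l'}})=h_{l'}\big)=O(\gamma).
\end{align*}
The variables $h(B_j)$ are i.i.d.\ uniform. So this probability is at least $k^{-2}$ unless $j_l=j_{l'}$ and $h_l\ne h_{l'}$. For large $k$, it follows that all $j_l$ equal one index $j$, and that $l\mapsto h_l$ is a permutation.

By \eqref{eq:dict}, except with probability $O(k\gamma)$, we have $\tilde A=\pi A_j+x$, where $\pi$ is a fixed permutation and $x$ is a function of $A^{j-1}$. Condition on $\mathcal F_{j-1}$ and $B_{j+1}^T$. Then $x$ is fixed, $\tilde B$ is a function of $B_j$, and $(A_j,B_j)$ has law $\nu_{\sigma_j}$ by \eqref{eq:ns}. Hence \eqref{eq:rigid} and $|\mathcal I|\le k^4$ give
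\begin{align*}
P\big((\pi,x)\ne(\mathrm{id},0)\big)\le2k^4\big(\epsilon+O(k\gamma)\big)=O(k^{-1/2}).
\end{align*}
Therefore $P(\tilde A\ne A_j)=O(k^{-1/2})$, and $(A_j,\tilde B)$ is invalid with probability $O(k^{-1/2})$. By part (a), $P(\tilde B\ne B_j)=O(k^{-1/2})$. This proves (c) for large $k$.

\subsection{Proof of Proposition~\ref{prop:aut}}\label{app:aut}

\subsubsection{Encoding $\mathcal V$ in a real number}
Some oracle Turing machine, with index $e$, enumerates $\mathcal V$ from some binary oracle $\theta'$. If $\mathcal V$ is c.e., take $\theta'=000\cdots$. Let $\theta=1^e0\theta'$, and put
\begin{align*}
p_1=\sum_{n\ge1}(1+2\theta_n)5^{-n},\qquad p_2=\frac{1+2s}4 .
\end{align*}
Both lie in $[1/4,3/4]$, and $p_1$ is rational in the c.e.\ case. For a binary string $\tau$ of length $l$, let $I_\tau$ be the open interval of length $5^{-l}$ with left endpoint $\sum_{n\le l}(1+2\tau_n)5^{-n}$. Then $p_1\in I_\tau$ if and only if $\tau$ is a prefix of $\theta$.

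Let $\mathcal U$ be the set of triples $(\tau,I,v)$ such that $\tau=1^{e'}0\tau'$ and machine $e'$ prints $(I,v)$ while reading only the oracle prefix $\tau'$. This set is c.e.\ and does not depend on $\mathcal V$. Moreover, $(I,v)\in\mathcal V$ if and only if $(\tau,I,v)\in\mathcal U$ for some $\tau$ with $p_1\in I_\tau$.

\subsubsection{Certificates}
Consider strings whose letters are the subsets $S\subseteq[1:K]$ and the eight pairs $(h,l)\in[1:2]\times[1:4]$. Let $n_S$ and $n_{hl}$ be the letter counts, and put
\begin{align*}
n=\sum_Sn_S,\qquad\bar v=\frac1n\sum_Sn_S\mathbf 1_S,\qquad\Pi=\sum_{h=1}^2\big(p_h^{n_{h1}}2^{n_{h2}}+p_h^{-n_{h3}}2^{-n_{h4}}\big).
\end{align*}
Call the string a \emph{certificate} if $n,n_{h1},n_{h3}\ge1$ and there is $(\tau,I,\bar v)\in\mathcal U$ such that both numbers
\begin{align}
2^{-n_{h4}/n_{h3}},\qquad2^{-n_{h2}/n_{h1}} \label{eq:ends}
\end{align}
lie in $I_\tau$ for $h=1$, and in $(1+2I)/4$ for $h=2$. The certificates form a c.e.\ language that depends only on $K$.

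If a certificate has $\Pi<1$, then $p_h$ lies between the two numbers in \eqref{eq:ends}, and so $\bar v/(1+\kappa)\in\mathcal V(s)$. Conversely, every point of $\mathcal V(s)$ arises from certificates with arbitrarily small $\Pi$. To see this, write $v$ as a rational convex combination of the vectors $\mathbf 1_S$. Choose the numbers in \eqref{eq:ends} just below and just above $p_h$, respectively, and multiply all eight counts $n_{hl}$ by a large integer.

\subsubsection{Transcripts}
Every c.e.\ language is the set of strings printed along the halting runs of a nondeterministic two-counter machine~\cite{Minsky}. Fix such a machine for the certificates, printing at most one letter per instruction. A \emph{transcript} is a sequence of blocks, each listing the two counter values in unary and then the instruction executed. Call it \emph{well formed} if it starts in the initial configuration, respects the control flow, performs zero tests and decrements consistently with the values listed in the same block, and ends by halting. The well-formed transcripts form a regular language.

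For each counter and each two consecutive blocks, let $d$ be the listed change of the counter minus the change prescribed by the instruction. With $\vartheta=2/\kappa$, put
\begin{align*}
\Theta=\prod_d\frac{\vartheta^{d}+\vartheta^{-d}}2 .
\end{align*}
If every $d$ vanishes, then $\Theta=1$ and the transcript is a genuine run, which prints a certificate. Otherwise $\kappa\Theta\ge1$. For a well-formed transcript, use the counts of its printed string to define the weights
\begin{align*}
f_S=n_S\quad(S\subseteq[1:K]),\qquad f_*=n(\kappa\Theta+\Pi).
\end{align*}
On all other strings, let every weight be zero.

Each weight has the form $\iota^{\mathsf T}\mathbf M_{\alpha_1}\cdots\mathbf M_{\alpha_l}\varphi$ on the string $\alpha_1\cdots\alpha_l$, with nonnegative vectors and matrices. Indeed, functions of this form are closed under sums and products. They include indicators of regular languages, letter counts, and products of letter weights. They also include $\Theta$ on well-formed transcripts. For this, expand the product as a sum over a sign for each $d$. Only four signs need to be remembered at any time, and each letter contributes a fixed weight given these signs. The dimensions depend only on $K$.

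Taking direct sums, we may use common $\iota$ and $\mathbf M_\alpha$ for all the weights, with final vectors $\varphi_S$ and $\varphi_*$. The parameter $p_2$ occurs only for instructions that print $(2,1)$ or $(2,3)$. Their matrices are affine in $p_2$ and in $1/p_2$, respectively. Multiply the latter matrices by $p_2$, so that all entries are affine in $s$. Then scale $\iota$, the matrices, and all final vectors by a small positive rational that does not depend on $s$. In this way we make $\iota$ and all rows substochastic, and $\varphi_*+\sum_S\varphi_S\le\mathbf 1$. On any given string, these changes multiply all the weights by the same positive factor.

\subsubsection{The automaton}
Its states are the coordinates of the matrices, an idle initial state $q_0$, and one absorbing state for each $S$ and for $*$. The absorbing state $S$ has label $S$, and every other state has the empty label. The letters are the transcript letters and a separator $\#$.

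On a transcript letter, the automaton moves by $\mathbf M_\alpha$. Missing probability goes to $q_0$, and $q_0$ stays fixed. On $\#$, a nonabsorbing state $q$ moves to the absorbing state $o$ with probability $\varphi_o(q)$, where $\varphi_o(q_0)=0$. Otherwise it restarts according to $\iota$, with missing probability sent to $q_0$. The frame depends only on $K$. The transition matrices are affine in $s$, and are rational when $p_1$ and $s$ are.

Call the string between two consecutive separators a \emph{round}. Given no earlier absorption, a round ends in the absorbing state $o$ with probability proportional to $f_o$. If absorption in a round is possible, then the conditional mean of $\mathbf 1_{S(q)}$, given absorption in that round, is
\begin{align}
\frac{\bar v}{1+\kappa\Theta+\Pi}. \label{eq:round}
\end{align}
If $\kappa\Theta+\Pi\ge1$, this vector is at most $\frac12\mathbf 1$. Otherwise the round prints a certificate with $\Pi<1$, and the vector is at most $\bar v/(1+\kappa)\in\mathcal V(s)$. Every $v(P^s,\omega)$ is a convex combination of zero and such vectors, which proves the upper inclusion.

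For the lower inclusion, take a point of $\mathcal V(s)$ and a certificate for it with small $\Pi$. Repeat a genuine transcript of that certificate in every round. Absorption occurs with probability tending to one, so $v(P^s,\omega)$ tends to \eqref{eq:round} with $\Theta=1$. Letting $\Pi\to0$ completes the proof.

\end{document}
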